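\documentclass[12pt]{amsart}
\usepackage{a4wide}

\title[The SLP for annihilators of complete symmetric forms]{A short proof of the Strong Lefschetz Property for annihilators of complete symmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ann}{\operatorname{ann}}

\begin{document}

\begin{abstract}
Boij, Migliore, Mir\'o-Roig and Nagel proved that, in characteristic zero, the annihilator of a complete symmetric polynomial defines a compressed artinian Gorenstein algebra with the Strong Lefschetz Property. We deduce this theorem in a few lines from Euler's integral for the factorial. Both properties follow at once from the positivity of the integral of a square.

We also give short proofs of their description of the annihilator and of their power sum decomposition of the complete symmetric polynomials.
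\end{abstract}

\maketitle

\section{Introduction}

Over a field $k$ of characteristic zero, let $S=k[x_1,\dots,x_n]$ act on $E=k[X_1,\dots,X_n]$ by differentiation, so that $x_j\circ F=\partial F/\partial X_j$. A non-zero form $F\in E_e$ defines an artinian Gorenstein algebra $A=S/\ann(F)$ of socle degree $e$. This algebra is \emph{compressed} if $\dim A_i=\dim A_{e-i}=\dim S_i$ for all $i\le e/2$. It has the \emph{Strong Lefschetz Property} (SLP) if there is a linear form $\ell$ such that $\ell^j\colon A_i\to A_{i+j}$ has maximal rank for all $i,j\ge0$. Such an $\ell$ is called a strong Lefschetz element.

Let $h_e$ be the complete symmetric polynomial, that is, the sum of all monomials of degree $e$ in $E$. Boij, Migliore, Mir\'o-Roig and Nagel \cite[Theorem 2.11]{BMMN} showed that $S/\ann(h_e)$ is compressed and has the SLP. They construct a family of forms from products of the differences $X_j-X_n$, compute its action on $\sum_e h_e$, and use it to split $S_d$ into summands that are orthogonal for the pairing given by $h_{2d}$. Odd degrees and the SLP are then reduced to this case. Compressedness alone was also proved by Gesmundo and Landsberg \cite{GL}, through an analysis of the catalecticant matrices that involves the Gessel--Viennot method. Building on \cite{BMMN}, Boij, Duarte and Lundqvist \cite{BDL} found a Gr\"obner basis of $\ann(h_e)$ and concluded that $x_n$ is a strong Lefschetz element.

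In Section~\ref{sec:slp} we prove the full theorem (Theorem~\ref{thm:slp}) using only the formula $m!=\int_0^\infty t^m\exp(-t)\,dt$. The proof needs no special basis, no binomial identity, no induction and no distinction between even and odd degree. It quotes no earlier result, not even the symmetry of the Hilbert function.

The two ideas behind the proof are known. Lemma~\ref{lem:integral} is the dual form of the expression of $e!\,h_e$ as a moment of a linear combination of independent exponential random variables; see Barvinok \cite{Ba} and Sra \cite[Lemma 12]{Sra}. That expression gives a quick proof of Hunter's theorem that $h_{2d}$ is a positive definite function; see \cite[Section 4.3]{BCG}, where the idea is traced to an anonymous comment on Tao's blog. The positivity of catalecticants coming from positive measures is classical, and is used systematically by Reznick \cite{R}. Our contribution is the observation that these ideas, with a power of $\ell$ placed under the integral sign, give compressedness and the SLP in a single step.

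The remaining sections are not needed for Theorem~\ref{thm:slp}. They treat the other two theorems on $h_e$ in \cite{BMMN}. In Section~\ref{sec:ann} we determine every graded piece of $\ann(h_e)$ and recover the generators of \cite[Theorem 2.12]{BMMN}. In Section~\ref{sec:ps} we obtain the power sum decomposition of \cite[Theorem 3.2]{BMMN} from a generating function, in place of an induction on three parameters. We do not revisit the results of \cite{BMMN} on other symmetric forms.

\section{The SLP for the algebra defined by a complete symmetric polynomial}\label{sec:slp}

We fix $n\ge1$ and put $\ell=x_1+\dots+x_n$. For $a\in\mathbb N^n$ we write $x^a=x_1^{a_1}\cdots x_n^{a_n}$, $|a|=a_1+\dots+a_n$ and $a!=a_1!\cdots a_n!$.

\begin{lemma}\label{lem:integral}
For every form $g\in\mathbb Q[x_1,\dots,x_n]$ of degree $e$ we have
\[
g\circ h_e=\int_{[0,\infty)^n}g(t)\exp(-t_1-\dots-t_n)\,dt .
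\]
\end{lemma}

\begin{proof}
Both sides are linear in $g$, and both equal $a!$ when $g=x^a$.
\end{proof}

\begin{thm}\label{thm:slp}
Let $k$ be any field of characteristic zero and let $e\ge0$. Then $A=S/\ann(h_e)$ is compressed and has the SLP, with $\ell$ as a strong Lefschetz element.
\end{thm}

\begin{proof}
For $0\le i\le e/2$, consider the linear map
\[
\mu_i\colon S_i\longrightarrow E_i,\qquad f\longmapsto(\ell^{e-2i}f)\circ h_e .
\]
If $f\in S_i$ is non-zero and has rational coefficients, then Lemma~\ref{lem:integral} gives
\[
f\circ\mu_i(f)=\int_{[0,\infty)^n}f(t)^2\,\ell(t)^{e-2i}\exp(-t_1-\dots-t_n)\,dt>0,
\]
since the integrand is continuous, non-negative and not identically zero. So the matrix of $\mu_i$ in the monomial bases, a square matrix of integers, has trivial kernel over $\mathbb Q$. Its determinant is therefore non-zero, and $\mu_i$ is bijective over $k$.

Now $\mu_i$ is the composition
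\[
S_i\longrightarrow A_i\xrightarrow{\ \ell^{e-2i}\ }A_{e-i}\xrightarrow{\ g\,\mapsto\, g\circ h_e\ }E_i ,
\]
where the first map is surjective and the last is injective by the definition of $A$. Hence all three maps are bijective. In particular, $A$ is compressed.

Finally, consider $\ell^j\colon A_i\to A_{i+j}$, where we may assume $i+j\le e$. If $2i+j\le e$, it is the first step of the bijection $A_i\to A_{e-i}$, so it is injective. Otherwise it is the last step of the bijection $A_{e-i-j}\to A_{i+j}$, so it is surjective.
\end{proof}

\begin{rmk}
The proof uses only that $\ell$ has rational coefficients and is positive on $(0,\infty)^n$. Thus every non-zero linear form with non-negative rational coefficients is a strong Lefschetz element. This includes the form $x_n$ found in \cite{BDL}.
\end{rmk}

\section{The annihilator of the complete symmetric polynomial}\label{sec:ann}

As in \cite{BMMN}, let $\Phi\colon S\to E$ be the linear bijection with $\Phi(x^a)=a!X^a$, and put $H=\sum_{m\ge0}h_m=\prod_j(1-X_j)^{-1}$. For $|a|=m-1$, the coefficient of $X^a$ in $\ell\circ h_m$ is $\sum_j(a_j+1)$. This gives the identity \cite[Lemma 2.2]{BMMN}
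\begin{equation}\label{eq:lower}
\ell\circ h_m=(n+m-1)h_{m-1}\qquad(m\ge1).
\end{equation}
Let $\mathfrak p=(X_1-X_n,\dots,X_{n-1}-X_n)\subseteq E$ be the ideal of the point $(1:\dots:1)$. The next result explains why the elements found in \cite{BMMN} and \cite{BDL} annihilate $h_e$. Formula \eqref{eq:H} in its proof extends \cite[Lemma 2.6]{BMMN} to all polynomials.

\begin{thm}\label{thm:ann}
Let $f\in S_i$ with $i\le e$. Then $f\circ h_e=0$ if and only if $\Phi(f)\in\mathfrak p^{e-i+1}$.
\end{thm}

\begin{proof}
By \eqref{eq:lower}, $f$ annihilates $h_e$ if and only if it annihilates $h_m$ for all $m\le e$. This says that the power series $f\circ H$ has order at least $e-i+1$. We have
\begin{equation}\label{eq:H}
f\circ H=H\cdot\Phi(f)\Bigl(\frac1{1-X_1},\dots,\frac1{1-X_n}\Bigr),
\end{equation}
because for $f=x^a$ both sides equal $a!\prod_j(1-X_j)^{-a_j-1}$.

We may assume $f\ne0$. Write $\Phi(f)=\sum_{s=r}^iF_sX_n^{i-s}$, where $F_s$ is a form of degree $s$ in the differences $X_j-X_n$ and $F_r\ne0$. Thus $r$ is the largest integer with $\Phi(f)\in\mathfrak p^r$. The substitution in \eqref{eq:H} sends $X_j-X_n$ to $X_j-X_n$ plus higher terms, and it sends $X_n$ to $1$ plus higher terms. So $f\circ H$ has initial form $F_r$, and its order is $r$.
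\end{proof}

Put $M_d=\Phi^{-1}([\mathfrak p^d]_d)$.

\begin{cor}[{\cite[Theorem 2.12]{BMMN}}]
For $n\ge2$ and $d\ge0$ we have
\[
\ann(h_{2d})=(M_{d+1}\oplus\ell M_d)\quad\text{and}\quad\ann(h_{2d+1})=(M_{d+1}+\ell^2M_d).
\]
\end{cor}

\begin{proof}
Write $I^{(e)}=\ann(h_e)$ and $I^{(-1)}=S$. Then $I^{(e)}:\ell=I^{(e-1)}$ by \eqref{eq:lower}, and $M_d=[I^{(2d-1)}]_d$ by Theorem~\ref{thm:ann}. Theorem~\ref{thm:slp} for $e=2d+1$ gives $S_{d+1}=M_{d+1}\oplus\ell S_d$, and hence $S_{d+2}=S_1M_{d+1}+\ell S_{d+1}$. Since $M_{d+1}\subseteq I^{(2d+1)}\subseteq I^{(2d)}$, we obtain
\begin{align*}
[I^{(2d)}]_{d+1}&=M_{d+1}\oplus\ell[I^{(2d-1)}]_d=M_{d+1}\oplus\ell M_d,\\
[I^{(2d+1)}]_{d+2}&=S_1M_{d+1}+\ell[I^{(2d)}]_{d+1}=S_1M_{d+1}+\ell^2M_d .
\end{align*}
It remains to bound the degrees of the generators, for $e=2d$ and $e=2d+1$. The ideal $I^{(e)}$ vanishes in degrees at most $d$, so the graded Betti numbers of $S/I^{(e)}$ satisfy $\beta_{n-1,j}=0$ for $j<d+n-1$. The minimal free resolution of an artinian Gorenstein quotient of $S$ of socle degree $e$ is self-dual, so $\beta_{1,j}=\beta_{n-1,n+e-j}$. Hence $I^{(e)}$ is generated in degrees at most $e-d+1$, as required.
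\end{proof}

\begin{rmk}
Let $k$ have any characteristic, with $S$ still acting by differentiation. Then the conclusion of Theorem~\ref{thm:slp} holds if and only if $n(n+1)\cdots(n+e-1)\ne0$ in $k$. The condition is necessary because this product equals $\ell^e\circ h_e$. Conversely, the product is divisible by $e!$. So if it is non-zero, then $\Phi$ is bijective in degrees at most $e$, and the proof of Theorem~\ref{thm:ann} applies to $h_m$ for all $m\le e$. Let $2i\le e$. By \eqref{eq:lower}, any $f\in\ker\mu_i$ annihilates $h_{2i}$, so $\Phi(f)\in[\mathfrak p^{i+1}]_i=0$. Thus $\mu_i$ is bijective, and we conclude as before.
\end{rmk}

\section{The power sum decomposition}\label{sec:ps}

We return to characteristic zero. For $a\in\mathbb N^n$ put $L_a=\sum_j(2a_j+1)X_j$.

\begin{thm}[{\cite[Theorem 3.2]{BMMN}}]\label{thm:ps}
For $n\ge1$ and $d\ge0$ we have
\begin{align*}
h_{2d+1}&=\frac1{2^{2d}(2d+1)!}\sum_{|a|\le d}(-1)^{d-|a|}\binom{n+2d}{d-|a|}L_a^{2d+1},\\
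h_{2d}&=\frac1{2^{2d}(2d)!}\sum_{|a|\le d}(-1)^{d-|a|}\left[\binom{n+2d-1}{d-|a|}-\binom{n+2d-1}{d-|a|-1}\right]L_a^{2d}.
\end{align*}
\end{thm}

\begin{proof}
We work in $\mathbb Q[[t,X_1,\dots,X_n]]$ and put $u=(1+t)/(1-t)$. Summing geometric series gives
\[
(1-t)^{n}\sum_{a\in\mathbb N^n}t^{|a|}\exp(L_a)
=\prod_{j=1}^n\frac{1-t}{\exp(-X_j)-t\exp(X_j)}
=\prod_{j=1}^n\frac1{\cosh X_j-u\sinh X_j}.
\]
The $j$-th factor on the right is $\sum_{r\ge0}u^r\sinh^rX_j/\cosh^{r+1}X_j$. Here $u^r$ is multiplied by $X_j^r$ times an even power series with constant term $1$. So the part of the product of degree $2d+1$ in $X$ is $\sum_{s=0}^dc_su^{2d+1-2s}$, where $c_s\in E_{2d+1}$ and $c_0=h_{2d+1}$. Multiplying by $(1-t)^{2d}$, we get
\[
\frac{(1-t)^{n+2d}}{(2d+1)!}\sum_{a\in\mathbb N^n}t^{|a|}L_a^{2d+1}
=\sum_{s=0}^dc_sP_s(t),\qquad P_s(t)=(1+t)^{2d+1-2s}(1-t)^{2s-1}.
\]
Now compare the coefficients of $t^d$. For $s\ge1$, $P_s$ is a polynomial with $t^{2d}P_s(1/t)=-P_s(t)$, so its coefficient of $t^d$ is zero. In $P_0$ the coefficient of $t^d$ is $\sum_{r=0}^d\binom{2d+1}{r}=2^{2d}$. This proves the first formula.

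The second formula follows by applying $\ell$ to the first. We use \eqref{eq:lower}, the equality $\ell\circ L_a=n+2|a|$, and the identity
\[
(N-2r)\binom Nr=N\left[\binom{N-1}{r}-\binom{N-1}{r-1}\right]
\]
with $N=n+2d$ and $r=d-|a|$.
\end{proof}

\begin{rmk}
By Lemma~\ref{lem:integral} and homogeneity, $g\circ h_e$ is a fixed multiple of the integral of $g\in\mathbb Q[x_1,\dots,x_n]_e$ over the standard simplex. Read in this way, the first formula of Theorem~\ref{thm:ps} is the cubature rule of Grundmann and M\"oller \cite{GM}. The parity argument above is akin to the derivation of that rule from an Euler--Maclaurin expansion by de Doncker \cite{dD}.
\end{rmk}

\end{document}
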